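# On Computing the Rate-Distortion Function of Markov Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate-distortion function gives the least rate at which a source can be compressed if a prescribed fraction of its letters may be reproduced wrongly. For finite Markov sources it is known, in general, only at small distortions. We show that over a fixed alphabet and at a fixed distortion: (1) it is undecidable whether the function exceeds the Shannon lower bound; (2) the function has no single-letter formula; (3) approximation to a precision given in binary is NP-hard. Analogues of (1) and (2) hold for the capacity of indecomposable finite-state channels.

## 1 Introduction

A (finite-alphabet, stationary, first-order) *Markov source* emits letters, each drawn from a distribution that depends only on the previous letter. For example, the matrix

$$\begin{pmatrix}5/8&3/8\\3/8&5/8\end{pmatrix}$$

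describes a binary source that switches letters with probability $3/8$. Suppose the output is to be compressed, and a fraction $D$ of the letters may be decoded wrongly. The least possible rate is the *rate-distortion function* $R(D)$ [18]. It is at least the entropy rate of the source minus the entropy of symmetric noise with error probability $D$. This is the *Shannon lower bound*. In the example the bound is $h(3/8)-h(D)$, where $h$ is the binary entropy function. By a result of Gray [8] it equals $R(D)$ for $D\le 1/10$.

For memoryless sources, $R(D)$ is the value of a finite-dimensional optimization problem, a so-called *single-letter formula*. To determine $R(D)$ for Markov sources is a long-standing open problem. Gray [9] proved that if all transition probabilities are positive, then the Shannon lower bound is tight up to a positive *critical distortion*; see also [2]. Beyond that point one has bounds [3, 10, 21]. These suffice to approximate $R(D)$ with any precision, but they do not give its exact value.

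Negative results are known for channels. Elkouss and Pérez-García [6] used probabilistic automata to show that the capacity of finite-state channels cannot be approximated. Related results, including obstacles to finite-letter formulas, appear in [1, 5]. These works allow channels that never forget their initial state. They do not settle the classical *indecomposable* case, where the capacity can be approximated [7]. We know of no earlier negative result for Markov sources.

In this paper we answer the general question negatively. Tightness of the Shannon lower bound is undecidable for sources with 143 letters. No single-letter formula exists for sources with 50 letters. Both results hold for Hamming distortion and positive transition probabilities, and neither depends on a conjecture. We also show that it is undecidable whether feedback increases the capacity of an indecomposable channel.

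The idea comes from Kiefer's proof [11] that the total variation distance of hidden Markov models cannot be compared with a threshold. He takes as the threshold an explicit lower bound that is attained exactly if an inequality holds at every word, and he encodes a probabilistic automaton in that inequality. The Shannon lower bound has the same property. The difficulty is that a Markov source has no hidden states in which to run an automaton. We run it in the second differences of a linear recurrence, which arises when the noise is deconvolved from the source.

## 2 Preliminaries

Vectors are rows unless stated otherwise. We use $\mathbf 1$ for the vector of ones and $\delta_i$ for the $i$th unit vector. Logarithms are natural. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $\mathrm{KL}$. Pinsker's inequality states that $\mathrm{KL}(\mu\|\nu)\ge\frac12\|\mu-\nu\|_1^2$.

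**Definition 1.** A *source* over an alphabet $\Gamma$ of size $m$ is a stochastic matrix $P\in\mathbb R^{\Gamma\times\Gamma}$ with positive entries. Let $\pi$ be its stationary distribution, $X_1,X_2,\dots$ the stationary chain, and $\mu_n$ the law of $X^n=X_1\cdots X_n$. For $0<D<1-1/m$ define

$$R_P(D):=\lim_{n\to\infty}\frac1n\min I(X^n;\hat X^n),$$

where $\hat X^n$ ranges over the random words in $\Gamma^n$ with $\sum_i\Pr(X_i\ne\hat X_i)\le nD$.

The limit exists and is the optimal compression rate [7, Chapter 9].

Put $c:=D/(m-1)$, so that $0<c<1/m$ and $c<1-D$. Let $K$ be the stochastic matrix with diagonal entries $1-D$ and all other entries $c$. Its rows have entropy $h_K:=-(1-D)\log(1-D)-D\log c$. The Shannon lower bound is

$$L_P(D):=h_P-h_K,\qquad\text{where}\quad h_P:=-\sum_{y,y'}\pi(y)P(y,y')\log P(y,y').$$

We have $H(X^n)\ge nh_P$ and $H(X^n)/n\to h_P$.

Call a distribution on $\Gamma^n$ *noisy* if it equals $\nu K^{\otimes n}$ for some distribution $\nu$. For $w,x\in\Gamma^n$ define

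$$\chi_w(x):=\prod_{i=1}^n\big([x_i=w_i]-c\big),\qquad s_P(w):=\mathbb E\,\chi_w(X^n),$$

where $[\cdot]$ denotes an indicator. In matrix form,

$$s_P(w)=\pi T_{w_1}\cdots T_{w_n}\mathbf 1^\top\qquad\text{with}\quad T_y:=(\delta_y^\top\delta_y-c\,\mathrm{Id})P. \tag{1}$$

Since $K(y,y')-c=(1-mc)[y=y']$, every real vector $\nu$ satisfies

$$\sum_x(\nu K^{\otimes n})(x)\,\chi_w(x)=(1-mc)^n\,\nu(w). \tag{2}$$

So $\chi_w$ has nonnegative mean under every noisy distribution. As $|\chi_w|\le1$, we obtain:

$$\text{if }\mathbb E_\mu\chi_w\le-t<0,\text{ then }\|\mu-\mu'\|_1\ge t\text{ for every noisy }\mu'. \tag{3}$$

The next proposition is a quantitative form of the classical criterion used by Gray [8, 9].

**Proposition 2.**

(a) *If $s_P(w)\ge0$ for all $w\in\Gamma^*$, then every $\mu_n$ is noisy and $R_P(D)=L_P(D)$.*

(b) *If $s_P(w)<0$, then $R_P(D)\ge L_P(D)+s_P(w)^2/(2|w|)$.*

*Proof.* Let $\hat X^n$ be as in Definition 1. Since $c<1-D$, the distortion constraint gives $\sum_i\mathbb E[-\log K(\hat X_i,X_i)]\le nh_K$.

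Let $\ell$ divide $n$, and cut both words into blocks of length $\ell$. Consider corresponding blocks $Z,\hat Z$, and let $\nu$ be the law of $\hat Z$. The difference $\mathbb E[-\log K^{\otimes\ell}(\hat Z,Z)]-H(Z\mid\hat Z)$ is the relative entropy of the law of $(\hat Z,Z)$ with respect to $\nu(\hat z)K^{\otimes\ell}(\hat z,z)$. By passing to marginals, it is at least $\mathrm{KL}(\mu_\ell\|\nu K^{\otimes\ell})$. Summing over the blocks yields

$$H(X^n\mid\hat X^n)\le nh_K-\frac n\ell\min_{\mu'\text{ noisy}}\mathrm{KL}(\mu_\ell\|\mu').$$

Hence $R_P(D)\ge L_P(D)$. Taking $\ell=|w|$, part (b) follows from (3) and Pinsker's inequality.

For (a), write $\mu_n=\nu K^{\otimes n}$ with a real vector $\nu$, which is possible as $K$ is invertible. The entries of $\nu$ sum to $1$, and they are nonnegative by (2). Draw $\hat X^n$ from $\nu$ and obtain $X^n$ by applying $K$ to each letter. The distortion is $D$, and $I(X^n;\hat X^n)=H(X^n)-nh_K$. ∎

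A *(weighted) automaton* $\mathcal A$ with $d$ states over an alphabet $\Sigma$ consists of vectors $\gamma,\eta\in\mathbb R^d$ and matrices $M(a)\in\mathbb R^{d\times d}$ for $a\in\Sigma$. Extend $M$ multiplicatively to words and set $\mathcal A(u):=\gamma M(u)\eta^\top$. We call $\mathcal A$ *nonnegative* if $\mathcal A(u)\ge0$ for all $u\in\Sigma^*$. We call it *balanced* if all its entries lie in $[-1,1]$ and $\gamma M(u)\mathbf 1^\top=0$ for all $u$.

A standard construction, going back to Turakainen (see [17]), balances any automaton with one extra state. Append to $\gamma$ and to each row of each $M(a)$ an entry that makes the sum zero. Append a zero row to each $M(a)$ and a zero entry to $\eta$. Then scale $\gamma$, $\eta$ and the matrices by small positive numbers. No value $\mathcal A(u)$ changes its sign.

## 3 The Threshold-Rate Problem

The *threshold-rate problem* asks whether $R_P(D)>\tau$, where $P$ and $D$ are rational and $\tau$ is a rational linear combination of logarithms of positive rationals. Such numbers $\tau$ can be compared with each other effectively, and $L_P(D)$ is one of them.

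**Theorem 3.** *Fix $m\ge143$ and a rational $D\in(0,1-1/m)$. It is undecidable whether a given rational source $P$ over $m$ letters satisfies $R_P(D)>L_P(D)$. In particular, the threshold-rate problem is undecidable.*

Thus no algorithm can compare Gray's critical distortion with $D$. All our results rest on the following lemma.

**Lemma 4.** *Fix $d,k\ge1$, an integer $m\ge(3k+7)d+10$, and a rational $D\in(0,1-1/m)$. There is an affine map with rational coefficients that sends every balanced automaton $\mathcal A$ with $d$ states and $k$ letters to a source $P$ over $m$ letters, such that:*

(a) *if $\mathcal A$ is nonnegative, then $s_P(w)\ge0$ for all $w$;*

(b) *if $\mathcal A(u)\le-2^{-r}$ with $r\ge1$, then $s_P(w)<0$ for some $w$ of length $O(|u|+r)$;*

(c) *all entries of $P$ exceed $c$.*

*Proof of Theorem 3.* Emptiness of probabilistic automata is undecidable [15]. We use the following sharpening by Rote [17, Theorem 1(a)]. Given four rational doubly stochastic $7\times7$ matrices $M(a)$, a rational distribution $\alpha$ and a unit vector $\eta$, it is undecidable whether $\alpha M(u)\eta^\top>1/7$ for some word $u$.

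As in [11], we compare two initial distributions. Put $\gamma:=\frac17\mathbf 1-\alpha$. The resulting automaton is balanced, and $\mathcal A(u)=\frac17-\alpha M(u)\eta^\top$. Apply Lemma 4 with $d=7$ and $k=4$. By Proposition 2, we have $R_P(D)>L_P(D)$ if and only if $\mathcal A(u)<0$ for some $u$. ∎

The next two subsections prove Lemma 4. Throughout, $\mathcal A$ is balanced, and constants in $O(\cdot)$ depend only on $d,k,m,D$.

### 3.1 From Automata to Recurrences

Let $\iota\notin\Sigma$. The set of *instructions* is

$$\Gamma_0:=\{\mathsf{reset},\mathsf{test},\mathsf{wait}\}\ \cup\ \big((\Sigma\cup\{\iota\})\times\{1,\dots,d\}\big).$$

Write $\langle a\rangle$ for the *block* $(a,1)\cdots(a,d)$. A *program* is a word

$$\mathsf{reset}\ \langle\iota\rangle\langle a_1\rangle\cdots\langle a_t\rangle\ \mathsf{test}\ \mathsf{wait}^N\qquad(t,N\ge0,\ a_j\in\Sigma).$$

A pair of instructions is *legal* if it occurs consecutively in some program. A word is legal if all its consecutive pairs are. No legal pair ends in $\mathsf{reset}$, and a legal word that starts with $\mathsf{reset}$ is a prefix of a program.

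Intuitively, each instruction appends a term to a sequence of numbers. During a program, the second differences of the sequence spell out the vectors $\gamma M(a_1\cdots a_j)$. After $\mathsf{test}$, the slope of the sequence has the sign of $\mathcal A(a_1\cdots a_t)$. If that sign is negative, waiting drives the sequence below zero. An illegal step other than $\mathsf{reset}$ creates a large positive slope, which outweighs whatever is computed afterwards.

Formally, let $J:=\{1,\dots,2d\}\cup\Gamma_0$. A *configuration* is a vector $x$ indexed by $\{0\}\cup J$. The entries $x_0,\dots,x_{2d}$ hold the latest terms, newest first. The remaining entries record the previous instruction. Put

$$\beta:=d\,4^{d+1},\qquad\lambda:=\frac1{40d\beta},\qquad\nabla_j(x):=x_j-2x_{j+1}+x_{j+2}\quad(0\le j\le2d-2).$$

For $a\in\Sigma$ and $1\le i\le d$, define the linear forms

$$\begin{aligned}
\ell_{(\iota,i)}(x)&:=\gamma(i)\,x_{i-1}, &\ell_{(a,i)}(x)&:=\sum_{q=1}^d\nabla_{i+d-q-1}(x)\,M(a)(q,i),\\
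\ell_{\mathsf{wait}}(x)&:=x_0-x_1, &\ell_{\mathsf{test}}(x)&:=\sum_{q=1}^d\nabla_{d-q}(x)\,\eta(q).
\end{aligned}$$

Instruction $y$ appends the term $g_y(x)$, where $g_{\mathsf{reset}}(x):=x_0$ and

$$g_y(x):=2x_0-x_1+\lambda\ell_y(x)+\sum_{y'\in\Gamma_0:\ y'y\text{ illegal}}x_{y'}\qquad\text{for }y\ne\mathsf{reset}.$$

Let $S$ be the shift matrix: $(xS)_{j+1}=x_j$ for $0\le j<2d$, and all other entries of $xS$ are zero. For a parameter $\theta\in(0,1]$, instruction $y$ acts on configurations by

$$x\ \longmapsto\ g_y(x)\,\delta_0+xS+\big(x_0+\theta g_y(x)\big)\,\delta_y. \tag{4}$$

If $x$ was produced by an instruction $y'$, then $x_{y'}=x_1+\theta x_0$, and the other entries indexed by $\Gamma_0$ vanish. So for $y\ne\mathsf{reset}$ we then have

$$g_y(x)=\begin{cases}2x_0-x_1+\lambda\ell_y(x)&\text{if $y'y$ is legal,}\\(2+\theta)x_0+\lambda\ell_y(x)&\text{otherwise.}\end{cases} \tag{5}$$

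A configuration with $x_0>0$ is called

- *tame* if $|x_j|\le2^jx_0$ for $1\le j\le2d$ and $|x_y|\le3x_0$ for $y\in\Gamma_0$;
- *blank* if $\sum_{j\in J}|x_j|\le x_0/8$.

Blank configurations are tame, and tame ones satisfy $|\ell_y(x)|\le\beta x_0$. The definitions and (5) give two facts.

- **(F1)** If $x$ is tame and $g_y(x)\ge x_0/2$, then $y$ maps $x$ to a tame configuration.
- **(F2)** Let $y\ne\mathsf{reset}$. Suppose that $x$ is blank, or that $x$ is tame and was produced by $y'$ with $y'y$ illegal. Then $g_y(x)\ge\frac32x_0$.

**Lemma 5.** *Start in a blank configuration.*

(a) *If $\mathcal A$ is nonnegative, then every word over $\Gamma_0$ leads to a tame configuration.*

(b) *If $\mathcal A(u)\le-2^{-r}$ with $r\ge1$, then some program of length $O(|u|+r)$ leads to a configuration with $x_0<0$.*

*Proof.* We first analyze a legal word $y_0y_1\cdots y_N$, assuming that the configuration $x$ after $y_0$ is tame. By linearity we may take $x_0=1$. Put $\sigma_{-j}:=x_j$ for $0\le j\le2d$, and let $\sigma_n$ be the term appended by $y_n$. Write $e_n:=\sigma_n-\sigma_{n-1}$ for the slope and $f_n:=e_n-e_{n-1}$ for the second difference. When $y_n$ with $n\ge1$ is applied, $\nabla_j$ has the value $f_{n-1-j}$, and (5) gives $f_n=\lambda\ell_{y_n}$. In particular, $\mathsf{wait}$ multiplies the slope by $1+\lambda$.

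*Case 1: $y_0\ne\mathsf{reset}$ and $e_0\ge1/3$.* We claim that $e_n>0$ for all $n\ge0$. Only $\mathsf{wait}$ can follow $\mathsf{wait}$, so we may assume that none of $y_1,\dots,y_N$ is $\mathsf{wait}$.

At most $d$ of these instructions have the form $y_n=(\iota,i)$. For them, legality forces $y_0=(\iota,i-n)$. So $-d<n-i<0$ and $|f_n|\le\lambda|\sigma_{n-i}|\le\lambda2^d$. Every other instruction gives $|f_n|\le\lambda\sum_{j=1}^{2d-1}|f_{n-j}|$. By tameness, $\sum_{n=2-2d}^0|f_n|\le2\beta$. Hence $F:=\sum_{n=1}^N|f_n|$ satisfies

$$F\ \le\ \lambda d2^d+2d\lambda(F+2\beta)\ \le\ \frac F2+5d\beta\lambda\ =\ \frac F2+\frac18.$$

So $F\le1/4$, and $e_n\ge1/3-1/4>0$.

*Case 2: $y_0=\mathsf{reset}$.* Now $e_0=0$, and the word is a prefix of a program for some $u=a_1\cdots a_t$. Number the blocks from $0$. Each instruction in block $0$ reads $\sigma_0=1$, and each later block reads the second differences of the block before it. By induction, the second differences in block $j$ form the vector

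$$\lambda^{j+1}\gamma M(a_1\cdots a_j).$$

Its entries sum to zero, so the slope is zero at the end of every block. Its entries have absolute value at most $\lambda^{j+1}d^j$, so within block $j$ we have $|e_n|\le(\lambda d)^{j+1}$. Therefore, until $\mathsf{test}$ is applied,

$$|\sigma_n-1|\le d\sum_{j\ge0}(\lambda d)^{j+1}\le\frac14. \tag{6}$$

After $\mathsf{test}\ \mathsf{wait}^i$ the slope equals

$$(1+\lambda)^i\,\lambda^{t+2}\,\mathcal A(u). \tag{7}$$

For (b), run a program for $u$. After $\mathsf{reset}$ the configuration is tame by (F1), so Case 2 applies. All slopes (7) are negative, and one of them is below $-2$ for some $i=O(t+r)$. By (6), the corresponding term is negative.

For (a), cut the word into maximal legal factors and use induction on their number. The first instruction of a factor produces a tame configuration, by (F1) and (F2). If that instruction is not $\mathsf{reset}$, then (F2) puts us in Case 1, and the terms increase throughout the factor. If it is $\mathsf{reset}$, then by (6) and (7) the terms stay in $[3/4,5/4]$ until $\mathsf{test}$ and never decrease afterwards. In both cases $\sigma_n\ge\sigma_{n-1}/2$ throughout, so (F1) preserves tameness. ∎

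### 3.2 From Recurrences to Sources

We now build a source whose matrices $T_y$ carry out the instructions. Additional letters supply the shift $S$ and make the rows of $P$ sum to one.

*Proof of Lemma 4.* We have $|\Gamma_0|+2|J|+1=(3k+7)d+10\le m$. So we can write the alphabet as a disjoint union

$$\Gamma=\Gamma_0\ \cup\ \{j^+,j^-:j\in J\}\ \cup\ \Gamma_1\qquad\text{with }\Gamma_1\ne\emptyset.$$

Put $p:=(1-c|\Gamma_0|)/(m-|\Gamma_0|)$. Then $p>c$, because $mc<1$. Let $\rho\in(0,1/8]$ be a small rational, to be fixed below, and let $\theta:=\rho^2$.

To each letter $y$ we assign a row $U_y$ and a column $V_y$, both indexed by $\{0\}\cup J$. We regard the linear forms $g_y$ as columns. For $y\in\Gamma_0$ set

$$U_y:=\delta_0+\theta\delta_y,\qquad V_y:=c\,(\delta_0^\top+\theta g_y).$$

For $j\in J$ let $\Delta_j$ be column $j$ of the matrix $-\theta S-\sum_{y\in\Gamma_0}V_yU_y$. Its entries are $O(\theta)$. Set

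$$\begin{aligned}
U_{j^\pm}&:=\delta_0\pm\rho\,\delta_j, &V_{j^\pm}&:=p\,\delta_0^\top\pm\frac{\Delta_j}{2\rho}&&\text{for }j\in J,\\
U_z&:=\delta_0, &V_z&:=p\,\delta_0^\top-\frac{c\theta}{|\Gamma_1|}\sum_{y\in\Gamma_0}g_y&&\text{for }z\in\Gamma_1.
\end{aligned}$$

Let $U$ be the matrix with rows $U_y$ and let $V$ be the matrix with columns $V_y$. Define

$$P:=UV.$$

Since $U$ does not depend on $\mathcal A$, the matrix $P$ is affine in the entries of $\mathcal A$. We have

$$V\mathbf 1^\top=\delta_0^\top\qquad\text{and}\qquad VU=\delta_0^\top\delta_0-\theta S. \tag{8}$$

The first identity follows from the choice of $p$. It also gives column $0$ of the second, as $U_y(0)=1$ for all $y$. To column $j\in J$ of $VU$, the letters outside $\Gamma_0$ contribute $\rho(V_{j^+}-V_{j^-})=\Delta_j$, which is the required amount.

By (8), the rows of $P$ sum to one. Every $U_y$ is blank. So for $y'\in\Gamma_0$ we have $P(y,y')=c+c\theta g_{y'}(U_y)>c$, by (F2) or the definition of $g_{\mathsf{reset}}$. For $y'\notin\Gamma_0$ we have $P(y,y')=p+O(\rho)$, which exceeds $c$ for small $\rho$. Thus $P$ is a source and satisfies (c).

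Define $B_y:=V_yU_y-c\,VU$, so that $VT_y=B_yV$. The stationary distribution satisfies $\pi=(\pi U)V$. With (1) and (8) we obtain

$$s_P(w)=(\pi U)\,B_{w_1}\cdots B_{w_n}\,\delta_0^\top. \tag{9}$$

The configuration $\pi U$ is blank, being a convex combination of the $U_y$.

For $y\in\Gamma_0$, identity (8) gives

$$\begin{aligned}
xB_y&=c\big(x_0+\theta g_y(x)\big)(\delta_0+\theta\delta_y)-cx_0\delta_0+c\theta\,xS\\
&=c\theta\,\Big(g_y(x)\delta_0+xS+\big(x_0+\theta g_y(x)\big)\delta_y\Big).
\end{aligned}$$

This is the action (4), multiplied by a positive constant.

For $y\notin\Gamma_0$ we have $B_y=(p-c)\,\delta_0^\top\delta_0+O(\rho)$. The tame configurations with $x_0=1$ form a bounded set. Hence, for small $\rho$, such a matrix $B_y$ maps every tame configuration to a blank one. Both smallness conditions on $\rho$ depend only on $d,k,m,D$, and we fix $\rho$ accordingly.

Part (b) now follows from (9) and Lemma 5(b). For (a), let $\mathcal A$ be nonnegative and read any word $w\in\Gamma^*$ from left to right. Factors over $\Gamma_0$ take blank configurations to tame ones, by Lemma 5(a). All other letters take tame configurations to blank ones. So the final configuration is tame, and $s_P(w)>0$ by (9). ∎

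## 4 Formulas and Approximation

### 4.1 Single-Letter Formulas

What should count as a single-letter formula is discussed by Körner [12]. Undecidability has been proposed as a way to exclude such formulas [1, 20]. Theorem 3 alone would do so only conditionally, since the first-order theory of the reals with exponentiation is not known to be decidable. We give a direct argument.

Call a set or function *definable* if it is described by a first-order formula over $(\mathbb R,+,\cdot,<,\exp)$, with real constants allowed. This covers closed forms built from roots and logarithms, and solutions of finite systems of such equations. It also covers every finite nesting of suprema and infima of entropy expressions over auxiliary random variables of bounded cardinality, subject to Markov, distortion or entropy constraints. By Wilkie's theorem [19], every definable subset of $\mathbb R$ is a finite union of points and intervals.

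**Theorem 6.** *Fix $m\ge50$ and a rational $D\in(0,1-1/m)$. The function $P\mapsto R_P(D)$ on sources over $m$ letters is not definable.*

*Proof.* For $t\in(0,1]$ consider the one-letter automaton $\mathcal A_t$ with

$$\gamma=\big(t^2,\,-\tfrac32t,\,\tfrac12\big),\qquad M(a)=\mathrm{diag}\big(1,\tfrac12,\tfrac14\big),\qquad\eta=(1,1,1).$$

Then $\mathcal A_t(a^n)=(t-2^{-n})(t-2^{-n-1})$. So $\mathcal A_t$ is nonnegative exactly for $t\in\{1,\frac12,\frac14,\dots\}$.

Balance $\mathcal A_t$ with a fourth state, using scaling factors independent of $t$. Lemma 4 with $d=4$ and $k=1$ yields sources $P_t$ whose entries are polynomials in $t$. By Proposition 2,

$$\{t\in(0,1]:R_{P_t}(D)=L_{P_t}(D)\}=\{2^{-n}:n\ge0\}.$$

The function $P\mapsto L_P(D)$ is definable. If $P\mapsto R_P(D)$ were definable too, this infinite discrete set would be definable, contradicting Wilkie's theorem. ∎

### 4.2 Hardness

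Optimizing over blocks of length $n$ approximates $R_P(D)$ within $(\log m)/n$ [21]. The next theorem shows that high precision is expensive for every method, even over a fixed alphabet.

**Theorem 7.** *Fix $m\ge200$ and a rational $D\in(0,1-1/m)$. Approximating $R_P(D)$ within $\varepsilon$ is NP-hard, where the input consists of a rational source $P$ over $m$ letters and a rational $\varepsilon>0$ in binary.*

*Proof.* By Manders and Adleman [14], it is NP-complete to decide whether $n_1\xi^2+n_2\zeta=n_3$ has a solution $(\xi,\zeta)\in\mathbb N^2$, for natural numbers $n_1,n_2,n_3$ in binary.

Take four letters, standing for the updates $\xi\leftarrow2\xi$, $\xi\leftarrow2\xi+1$, $\zeta\leftarrow2\zeta$ and $\zeta\leftarrow2\zeta+1$. They act linearly on the vector of the nine monomials $\xi^i\zeta^j$ with $i+2j\le4$. Starting from $\xi=\zeta=0$, a nine-state automaton therefore computes

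$$(n_1\xi^2+n_2\zeta-n_3)^2-1.$$

Balance it and apply Lemma 4 with $d=10$ and $k=4$. This takes polynomial time.

If there is no solution, the automaton is nonnegative, so $R_P(D)=L_P(D)$. If there is one, then some word $u$ of polynomial length has $\mathcal A(u)\le-2^{-r}$ with $r$ polynomial. By Lemma 4(b), $s_P(w)<0$ for some $w$ of polynomial length. By (1), the number $s_P(w)$ has polynomial bit size. So Proposition 2(b) gives $R_P(D)\ge L_P(D)+2^{-q}$, where $q$ is a fixed polynomial in the input size.

The number $L_P(D)$ can be approximated in polynomial time. Hence $\varepsilon=2^{-q-2}$ separates the two cases. ∎

## 5 Channels

A *POST channel* [16] is a finite-state channel whose state is its previous output. Call it *forgetful* if, for every input sequence, the joint law of all outputs after the first does not depend on the initial state. Forgetful channels are indecomposable.

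For every indecomposable finite-state channel and every initial state, the capacity $C$ is the limit of $\frac1n$ times the maximal mutual information between $n$ inputs and $n$ outputs [7, Sections 4.6 and 5.9]. We write $C_{\mathrm{fb}}$ for the capacity with feedback.

Permuter, Asnani and Weissman [16] showed that feedback helps for some POST channels and not for others. To prove that it does not help, they invert the channel and check nonnegativity, much as in Proposition 2. We show that there is no effective general criterion.

**Theorem 8.**

(a) *Given a forgetful POST channel with rational probabilities, it is undecidable whether $C<C_{\mathrm{fb}}$. This holds even if $C_{\mathrm{fb}}$ is supplied as a rational linear combination of logarithms of rationals.*

(b) *For suitable fixed alphabets, the capacity of forgetful POST channels is not a definable function of the channel probabilities.*

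*Proof.* Let $P$ be a source from Lemma 4. Suppose we have an integer $b$, a real $\kappa$, and distributions $\nu_{y,y'}$ on $\mathbb Z_b$ with

$$H(\nu_{y,y'})=\kappa-\log P(y,y')\qquad\text{for all }y,y'\in\Gamma. \tag{10}$$

Define a channel with inputs $(Z_i,Z_i')$ and outputs $(Y_i,Y_i')$ in $\Gamma\times\mathbb Z_b$. It draws $Y_i$ from $K(Z_i,\cdot)$. It then obtains $Y_i'$ by adding to $Z_i'$ a fresh sample of $\nu_{Y_{i-1},Y_i}$. This is a forgetful POST channel. Put $C^*:=\log b-\kappa-h_K$. We claim that

$$C_{\mathrm{fb}}=C^*,\qquad\text{and}\qquad C=C^*\iff s_P(w)\ge0\text{ for all }w. \tag{11}$$

Fix $Y_0=y_0$. Let $\mu_n^y$ be the law of $n$ letters of the chain $P$ following the letter $y$. Let the inputs be functions of a random variable $\Omega$ and, if there is feedback, of the earlier outputs. By (10), the entropy of the outputs given $\Omega$ is

$$n(h_K+\kappa)-\sum_{i=1}^n\mathbb E\log P(Y_{i-1},Y_i).$$

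Their unconditional entropy is at most $H(Y^n)+n\log b$. Hence

$$I(\Omega;Y^n,Y'^n)\ \le\ nC^*-\mathrm{KL}\big(\mathrm{law}(Y^n)\,\|\,\mu_n^{y_0}\big). \tag{12}$$

Equality holds if $Z'^n$ is uniform and independent of $Z^n$ and of the channel noise. We choose $Z'^n$ in this way in the two constructions below. By (12) and Fano's inequality, $C\le C_{\mathrm{fb}}\le C^*$.

*With feedback,* the encoder can choose a map $\psi_i:\Gamma\to\Gamma$ in advance and send $Z_i=\psi_i(Y_{i-1})$. Regarding $(\psi_i,Z_i')$ as the input gives a finite-state channel without feedback, with state $Y_{i-1}$. It is indecomposable, since in each step every state is entered with probability at least $c$. Choose the $\psi_i$ independently, with $\psi_i(y)$ distributed as $(P(y,\cdot)-c\mathbf 1)/(1-mc)$. This is a distribution by Lemma 4(c). Then $Y^n$ has law $\mu_n^{y_0}$, so $C_{\mathrm{fb}}=C^*$.

*Without feedback,* suppose first that $s_P$ is nonnegative. By Proposition 2(a), some input law gives $Y^n$ the law $\mu_n$. The relative entropy in (12) is then $\mathrm{KL}(\pi\|P(y_0,\cdot))$, a constant. So $C=C^*$.

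Suppose instead that $s_P(w)<0$, and let $\ell:=|w|$. Since $\mu_\ell=\sum_y\pi(y)\mu_\ell^y$, there is a letter $y$ such that $\chi_w$ has mean at most $s_P(w)$ under $\mu_\ell^y$. Cut $Y^n$ into blocks of length $\ell$. Without feedback, the noise within a block is independent of all inputs and all earlier outputs. So the conditional law of a block, given the earlier blocks, is noisy. Each block after the first is preceded by $y$ with probability at least $c$. By the chain rule, (3) and Pinsker's inequality, each such block contributes at least $c\,s_P(w)^2/2$ to the relative entropy in (12). Thus $C\le C^*-c\,s_P(w)^2/(2\ell)$, which proves (11).

For (a), take the sources from the proof of Theorem 3. Write $P(y,y')=N_{y,y'}/N$ with integers, and let $b$ be a common multiple of the $N_{y,y'}$. Let $\nu_{y,y'}$ be uniform on $b/N_{y,y'}$ points. Then (10) holds with $\kappa=\log(b/N)$, and $C^*=\log N-h_K$. By (11), $C<C_{\mathrm{fb}}$ holds exactly if the automaton takes a negative value.

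For (b), take the sources $P_t$ from Theorem 6, put $\kappa:=0$, and fix an integer $b\ge1/c$. As $\omega$ runs through $[0,1]$, the entropy of $(1-\omega)\delta_0+\omega\mathbf 1/b$ increases strictly from $0$ to $\log b$. So (10) determines distributions of this form, definably in $t$. By (11), the resulting channel has capacity $\log b-h_K$ exactly for $t\in\{2^{-n}:n\ge0\}$. Wilkie's theorem applies as before. ∎

## 6 Open Problems

Our alphabets are of fixed size but large. The results say nothing about binary sources, so a formula for the example in the introduction is not excluded. It would be interesting to know whether Theorem 3 holds for binary Markov sources of higher order. In Theorem 8(a) the channel alphabets grow with the instance, and we do not know whether they can be fixed.

We also do not know whether $R_P(D)\ge\tau$ is decidable, or whether approximation is harder than NP. Finally, the entropy rate of a hidden Markov model [4] is another classical quantity without a known formula. Our method needs an explicit bound that is attained on a complicated set of parameters, and we have not found one for that problem. The same obstacle arises for Lyapunov exponents of invertible random matrices [13].
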